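# Counting ternary latin bitrades without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov and Potapov proved that the number of inequivalent latin bitrades in the ternary $n$-cube lies between $2^{(2/3-o(1))n}$ and $2^{\alpha^n}$ for some $\alpha<2$. Their upper bound, with $\alpha\approx1.998$, rests on an enumeration that took two years of processor time. We prove each bound from the definitions in about half a page. The proofs also give stronger results: every $\alpha>7/4$ works, and the lower bound becomes $2^{(1/2-o(1))n^2}$. An independent appendix gives short proofs of their results on the sizes of ternary bitrades.

## 1. Introduction

Let $Q=\mathbb Z/3\mathbb Z$, and let $e_1,\dots,e_n$ be the unit vectors of $Q^n$. A *line* is a set $\{x,x+e_i,x+2e_i\}$. Two distinct points are adjacent in the Hamming graph if they lie on a common line. A *unitrade* is a subset of $Q^n$ that meets every line in $0$ or $2$ points. A *bitrade* is a unitrade that induces a bipartite subgraph.

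Call a real function on $Q^n$ *balanced* if it sums to zero on every line. A *signed bitrade* is a balanced function with values in $\{0,1,-1\}$. Labelling the two parts of a bitrade by $1$ and $-1$ shows that bitrades are exactly the supports of signed bitrades.

Let $B(n)$ be the number of bitrades in $Q^n$, including the empty one. Let $B'(n)$ be their number up to *equivalence*, that is, up to permuting the coordinates and permuting the symbols in each coordinate. Then
$$\frac{B(n)}{6^n\,n!}\le B'(n)\le B(n).\tag{1}$$

### Previous results

Potapov [4] showed that there are $2^{2^n}$ unitrades and that $B'(n)\ge e^{\Omega(\sqrt n)}$. The best bounds I know of are the following.

**Theorem (Krotov and Potapov [2]).** *There is $\alpha<2$ such that, as $n\to\infty$,*
$$2^{(2/3-o(1))n}\le B'(n)\le B(n)\le 2^{\alpha^n}.$$

For the upper bound they count the signed bitrades in $Q^7$ by computer; there are about $6\cdot10^{18}$. From the count they deduce that some $127$ points form a *testing set*, meaning that they distinguish all bitrades in $Q^7$. Products of testing sets then give any $\alpha>127^{1/7}\approx1.9978$. For the lower bound they build bitrades from subsets of a modified simplex code and analyse when two of them are equivalent.

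Testing sets were later used to count frequency hypercubes [3, 5]. In particular, [3] finds by hand seven points of $Q^3$ that meet every nonempty bitrade. That property does not directly bound $B(n)$, because a difference of signed bitrades can take the values $\pm2$.

### What is new

**Theorem 1.** *For every $n\ge1$,*
$$\frac{2^{\binom n2}}{n!}\ \le\ B(n)\ \le\ 3^n\,(2^{n+1}+1)^{4(7/4)^n}.$$

Together with (1), this gives, for every fixed $\alpha>7/4$ and all large $n$,
$$2^{n^2/2-O(n\log n)}\le B'(n)\le B(n)\le 2^{\alpha^n}.$$
Thus Theorem 1 strengthens both halves of the Krotov–Potapov theorem. They asked whether the growth is exponential or doubly exponential. The lower bound rules out the first alternative; we do not decide the second.

The upper bound uses one quadratic identity, averaging and rounding. It needs no base case, testing set or computation. The lower bound assigns a bitrade to each tournament. This produces so many bitrades that (1) replaces all analysis of equivalence.

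Two ideas are borrowed. Recovering a lattice vector by rounding Gram–Schmidt coordinates is familiar from Babai's nearest-plane algorithm [1]. Adding signed Boolean subcubes whose pairwise products are nonpositive comes from [2, §4.4]. No result from the literature is used in any proof below.

For $S\subseteq[n]=\{1,\dots,n\}$ we write $1_S=\sum_{i\in S}e_i$.

## 2. The upper bound

We encode each signed bitrade by a point of $Q^n$ and a sparse integer vector. Define commuting linear operators
$$D_ig(x)=g(x+e_i)+\tfrac12g(x),\qquad D_S=\prod_{i\in S}D_i .$$
For balanced $g$, the natural guess for $g(x+e_i)$ given $g(x)$ is $-g(x)/2$, and $D_ig(x)$ is the error of that guess.

**Averaging.** If $r+s+t=0$, then
$$\left(s+\tfrac r2\right)^2+\left(t+\tfrac s2\right)^2+\left(r+\tfrac t2\right)^2=\tfrac34\,(r^2+s^2+t^2).$$
So $D_i$ multiplies the mean square of a balanced function by $3/4$. It also preserves balance, since translates of a balanced function are balanced. Hence, for a signed bitrade $f$ and a uniformly random $z\in Q^n$,
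$$\mathbb E_z\sum_{S\subseteq[n]}\bigl(D_Sf(z)\bigr)^2=\sum_{S\subseteq[n]}(3/4)^{|S|}\;\mathbb E_z f(z)^2\le(7/4)^n.$$
Choose a point $z$ with $\sum_S(D_Sf(z))^2\le(7/4)^n$.

**Rounding.** Put $m_S=\lfloor D_Sf(z)+\frac12\rfloor$. Every real $t$ satisfies $|\lfloor t+\frac12\rfloor|\le4t^2$: the left side is $0$ if $|t|<\frac12$, and is at most $2|t|$ otherwise. Therefore
$$\sum_S|m_S|\le K:=\lfloor4(7/4)^n\rfloor .$$
So $m=(m_S)\in\mathbb Z^{2^n}$ is a sum of $K$ vectors, each of which is zero or plus or minus a standard basis vector. There are thus at most $3^n(2^{n+1}+1)^K$ possible pairs $(z,m)$.

**The pair $(z,m)$ determines $f$.** Suppose that $f\ne f'$ give the same pair, and let $h=f-f'$. Then $|D_Sh(z)|<1$ for all $S$.

A balanced function that vanishes on $z+\{0,1\}^n$ vanishes everywhere, as one sees by completing lines one direction at a time. So there is an inclusion-minimal set $S$ with $h(z+1_S)\neq0$. For this $S$,
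$$D_Sh(z)=\sum_{R\subseteq S}2^{|R|-|S|}\,h(z+1_R)=h(z+1_S).$$
This is a nonzero integer, a contradiction.

Hence there are at most $3^n(2^{n+1}+1)^K$ signed bitrades, and so at most that many bitrades. ∎

**Remark.** A single $\alpha<2$ works for all $n\ge3$. Only finitely many $n$ remain to be covered, so it suffices to check that $B(n)<2^{2^n}$. A bitrade is determined by its intersection with $\{0,1\}^n$, again by completing lines. That intersection cannot be $\{e_1,e_2,e_3\}$: two of these points, $e_i$ and $e_j$, would have the same sign, giving $f(2e_i+2e_j)=f(e_i)+f(e_j)=\pm2$.

## 3. The lower bound

Define three balanced functions on $Q$ by their values at $0,1,2$:
$$a=(1,-1,0),\qquad b=(1,0,-1),\qquad c=(0,1,-1).$$
Pointwise, $ab\ge0$, $bc\ge0$ and $ac\le0$. For a tournament $T$ on $[n]$, put
$$g_i(x)=c(x_i)\prod_{j:\,i\to j}a(x_j)\prod_{j:\,j\to i}b(x_j),\qquad f_T=g_1+\dots+g_n .$$

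**The function $f_T$ is a signed bitrade.** Each $g_i$ is balanced and takes values in $\{0,\pm1\}$. Suppose that $i\to j$. In the product $g_ig_j$, coordinate $j$ contributes $ac\le0$ and coordinate $i$ contributes $bc\ge0$. Every other coordinate contributes $a^2$, $ab$ or $b^2$, all nonnegative. So $g_ig_j\le0$ whenever $i\ne j$. At any point, therefore, at most one summand equals $1$ and at most one equals $-1$.

**Its support determines the cyclic triangles of $T$.** We have $g_i(1_S)\ne0$ exactly when $i\in S$ and $i\to j$ for all other $j\in S$. A transitive triple has exactly one such $i$, and a cyclic triple has none. So a triple $S$ is cyclic if and only if $f_T(1_S)=0$.

**At most $n!$ tournaments have a given set of cyclic triangles.** We use induction, the case $n=0$ being trivial. Fix a vertex $v$ and choose its set $A$ of out-neighbours. If $j\to v\to i$, then $i\to j$ exactly when $\{v,i,j\}$ is cyclic. So only the subtournaments on $A$ and on $[n]\setminus(A\cup\{v\})$ remain to be chosen. The number of possibilities is at most
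$$\sum_{k=0}^{n-1}\binom{n-1}{k}\,k!\,(n-1-k)!=n!.$$

There are $2^{\binom n2}$ tournaments, so $B(n)\ge2^{\binom n2}/n!$. This completes the proof of Theorem 1. ∎

## Appendix. The sizes of ternary bitrades

The abstract of [2] also announces three results on the sizes of ternary bitrades. They are not needed for Theorem 1, but they too have short proofs.

The statements below are from [2], except that the weights below $2$ are from [4]. The induction in (b) and the use of three cubes in (c) follow [2], and Step 1 follows [4]. The main shortcuts are the identity in (a) and the use of (a) to replace checks of non-bipartiteness.

Define the *weight* of $U\subseteq Q^n$ by $w(U)=|U|/2^n$. A *slice* is obtained by fixing one coordinate and is regarded as living in $Q^{n-1}$.

**Theorem 2.** *Let $n\ge1$.*

(a) *The size of a bitrade in $Q^n$ is congruent to $0$ or $2^n$ modulo $3$.*

(b) *For $n\ge3$, the two largest sizes are $2\cdot3^{n-1}$ and $14\cdot3^{n-3}$. The largest bitrade is unique up to equivalence.*

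(c) *The weights in $(0,5/2]$ of bitrades in $Q^n$ are exactly*
$$2-2^{1-d}\ \ (1\le d\le n),\qquad \tfrac52-6\cdot2^{-d}\ \ (4\le d\le n),$$
*together with $9/4$ if $n\ge3$, $5/2$ if $n\ge4$, and $39/16$ if $n\ge5$.*

### Proof of (a)

If $r+s+t=0$, then $r^2+s^2+t^2=2(r-s)^2+6rs$. So a balanced integer function $f$ with parallel slices $f_0,f_1,f_2$ satisfies
$$\sum f^2\equiv2\sum(f_0-f_1)^2\pmod3 .$$
Since $f_0-f_1$ is balanced, iteration gives $\sum f^2\equiv2^nk^2$ for an integer $k$. For a signed bitrade, $\sum f^2$ is the size of the support. ∎

In particular,
$$\text{no bitrade has weight }\tfrac52-2^{-d}\text{ with }d\text{ odd},\tag{2}$$
because its size would be congruent to $-2^n$. The case $d=1$ excludes weight $2$.

### Proof of (b)

View a signed bitrade $f$ as a function into $\mathbb F_3$. On each line it is zero or a bijection, hence affine. So $f$ is a multilinear polynomial.

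Call $f$ *full* if it vanishes identically on no line. Equivalently, its support has the largest possible size $2\cdot3^{n-1}$. If $f$ is full, each partial derivative is a multilinear polynomial without zeros. Such a polynomial is constant on lines, and hence constant. So the full functions are exactly $\lambda_0+\sum_i\lambda_ix_i$ with $\lambda_1,\dots,\lambda_n\ne0$, and their supports are all equivalent.

We show by induction on $n\ge2$ that the support of a non-full $f$ has density at most $14/27$. For $n=2$ the density is at most $4/9$. Let $n\ge3$. If some three parallel slices are all non-full, we are done by induction. Otherwise, translate so that every slice $x_i=0$ is full. Then
$$f=\lambda_0+\sum_i\lambda_ix_i+\gamma x_1\cdots x_n,\qquad \lambda_1,\dots,\lambda_n,\gamma\neq0 .$$
The lines in direction $n$ on which $f$ is constant, and hence zero, correspond to the solutions of $\gamma x_1\cdots x_{n-1}=-\lambda_n$.

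If $n=3$, there are two solutions, so the support has $14$ points. If $n\ge4$, take a solution and negate $x_i$ and $x_j$, where $i<j\le3$. This gives another solution, and comparing values at $x_n=0$ yields $\lambda_ix_i+\lambda_jx_j=0$. These three equations force $\lambda_1x_1=0$, which is impossible.

Finally, the signed bitrade $a(x_1)a(x_2)a(y)-b(x_1)b(x_2)b(y)$ with $y=x_3+\dots+x_n$ has support of size $14\cdot3^{n-3}$. ∎

### Proof of (c)

For $v\in Q^n$, define the *cube* $C_v=\{x:x_i\ne v_i\text{ for all }i\}$, which has weight $1$. Write $+$ for symmetric difference. If $u$ and $v$ are at Hamming distance $d$, then $w(C_u\cap C_v)=2^{-d}$. So $C_u+C_v$ has weight $2-2^{1-d}$, and it is a cube when $d=1$.

Let $U$ be a bitrade. Let $U_0,U_1,U_2$ be its slices in the last coordinate, with symbols permuted so that their weights satisfy $w_0\le w_1\le w_2$. Then
$$U_2=U_0+U_1,\qquad U=U_0\times\{0,2\}+U_1\times\{1,2\},\qquad 2w(U)=w_0+w_1+w_2 .$$
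Steps 1 and 2 are inductions starting from the trivial case $n=0$. In both we may assume $U_0\neq\emptyset$, since otherwise $U=U_1\times\{1,2\}$ and $w(U)=w_1$.

**Step 1.** *If $w(U)<2$, then $U$ is a sum of at most two cubes.*

By induction, a nonempty slice is a cube or has weight at least $3/2$. Since $w_0+w_1+w_2<4$, both $U_0$ and $U_1$ are cubes.

**Step 2.** *If $w(U)<5/2$, then $U$ is a sum of at most three cubes, or $w(U)\in\{9/4,\,39/16\}$.*

Here $w_0+w_1+w_2<5$. If $U_0$ is a cube, then $w_1<2$ and Step 1 applies to $U_1$. Otherwise Step 1 forces $w_0=w_1=3/2$ and $w_2=2-2^{1-d}$ with $d\ge2$. Then
$$w(U)=\tfrac52-2^{-d},\qquad w(U_0\cap U_1)=\tfrac12+2^{-d}.$$
Each of $U_0,U_1$ is a sum of two cubes at distance $2$. It is therefore the product of a six-point set in two coordinates with two-element sets in all other coordinates.

Set aside these at most four special coordinates. Let $j$ count the remaining coordinates in which the two-element factors differ. Then $w(U_0\cap U_1)=2^{-j}s$, where $s\le3/2$ is a multiple of $1/16$. This weight exceeds $1/2$, so $j\le1$, and hence $d\le5$. By (2), $d$ is $2$ or $4$.

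**Step 3.** *Sums of three cubes with $2<w(U)<5/2$.*

Let the three defining words have pairwise distances $p\le q\le r$. We have $p\ge2$, since otherwise two cubes would suffice. If $\tau$ is the weight of the triple intersection, then
$$w(U)=3-2(2^{-p}+2^{-q}+2^{-r})+4\tau .\tag{3}$$
Call a coordinate *rainbow* if the three words have three different symbols there. Let $t$ be the number of rainbow coordinates. Counting coordinate by coordinate gives $t\le p$, $\ r\le p+q-t$, and $t\equiv p+q+r\pmod 2$.

Deleting a non-rainbow coordinate from the three words again gives a bitrade, namely the slice at an unused symbol.

*Case $t=0$.* Suppose each word differs from both others in some coordinate. Keeping just three such coordinates gives distances $2,2,2$ and $\tau=1/8$. The weight is then $2$, contrary to (2). So one of the words agrees with at least one other in every coordinate. Hence $r=p+q$ and $\tau=2^{-r}$, and (3) becomes
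$$w(U)=1+2(1-2^{-p})(1-2^{-q}).$$
This is below $5/2$ only if $p=2$, and then $w(U)=\frac52-6\cdot2^{-(q+2)}$.

*Case $t\ge1$.* Now $\tau=0$, so $2^{-p}+2^{-q}+2^{-r}>1/4$. There are three possibilities.

- $p=q=3$ and $r\le5$. Then $w(U)=\frac52-2^{1-r}$, which is $9/4$ or $39/16$ by (2).
- $p=2$ and $r=q+1$. Then $w(U)=\frac52-6\cdot2^{-(q+1)}$, and $w(U)>2$ gives $q\ge3$.
- $p=2$ and $r=q$. Then $t=2$, and $w(U)>2$ gives $q>2$. So some coordinate contains exactly two symbols. Keeping it and the two rainbow coordinates gives distances $2,3,3$ and weight $2$, contrary to (2).

Thus only the listed weights occur. The stated restrictions involving $n$ hold because $|U|$ is even and at most $2\cdot3^{n-1}$.

**Step 4.** *All the listed weights occur.*

Multiplying a signed bitrade by $c(x_{n+1})$ preserves its weight, so it suffices to treat the least dimension in each case. The function $\prod_{i\le d}a(x_i)-\prod_{i\le d}b(x_i)$ gives weight $2-2^{1-d}$.

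The cube $C_v$ is the support of $\varphi_v(x)=\prod_ic(x_i-v_i)$. If $u$ and $v$ are at distance $d$, then $(-1)^d\varphi_u\varphi_v\ge0$. Take three words whose pairwise distances have odd sum. If all three distances are odd, add their three functions. If only one is odd, first negate the function of the word outside that pair. In both cases the pairwise products are nonpositive, so the sum is a signed bitrade. Its support is the sum of the three cubes, and (3) with $\tau=0$ gives the remaining weights:

| Words | Distances | Weight |
|---|---|---|
| $000,\ 111,\ 222$ | $3,3,3$ | $9/4$ |
| $0000,\ 1110,\ 2221$ | $3,4,4$ | $5/2$ |
| $00000,\ 11100,\ 20011$ | $3,3,5$ | $39/16$ |
| $0^d,\ 11\,0^{d-2},\ 20\,1^{d-2}$ | $2,\ d-1,\ d$ | $5/2-6\cdot2^{-d}$ |

This proves Theorem 2. ∎
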